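\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\eps{\varepsilon}
\def\inv{^{-1}}
\def\SO{\operatorname{SO}}
\def\SL{\operatorname{SL}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\dS{\operatorname{dS}}
\def\bms{m^{\operatorname{BMS}}}
\def\calc{\mathcal C}
\def\calh{\mathcal H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Orbits ordered by word length]{The Arnold--Krylov problem for orbits on the plane, the light cone and de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which orbits of a geometrically finite subgroup of $\SO(d,1)$ on the light cone equidistribute with respect to the invariant measure when the group is ordered by word length. The answer does not depend on the generating set. Almost every orbit equidistributes if and only if there is a cusp of rank at least $2\delta-1$, where $\delta$ is the critical exponent. In particular, for a lattice in $\SL_2(\R)$, typical orbits in $\R^2$ equidistribute to Lebesgue measure precisely when the lattice is not cocompact. We also show that typical lattice orbits in $d$-dimensional de Sitter space equidistribute precisely when $d=2$.
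\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The most intrinsic way to list the points of an orbit of a finitely generated group is by word length. Arnold and Krylov \cite{AK} proved that dense free subgroups of $\SO(3)$, listed in this way, have uniformly distributed orbits on the sphere. They posed the problem of finding such theorems for other groups and for non-compact spaces; see also \cite{Arnold}. This paper treats the linear actions of discrete subgroups of $\SL_2(\R)$ and $\SO(d,1)$.

Let $\Gamma$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$. Suppose that $\Gamma$ acts on a locally compact space $X$ and preserves a Radon measure $m$. We say that the orbit of $x\in X$ \emph{equidistributes} if
\begin{equation}\label{eq:def}
\lim_{n\to\infty}\frac{\sum_{|\gamma|\le n}\varphi(\gamma x)}{\sum_{|\gamma|\le n}\psi(\gamma x)}=\frac{\int\varphi\,dm}{\int\psi\,dm}
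\end{equation}
for all $\varphi,\psi\in C_c(X)$ with $\int\psi\,dm\ne0$.

Breuillard \cite{Breuillard} proved \eqref{eq:def} for dense subgroups of simply connected nilpotent Lie groups. Much less is known when $\Gamma$ is non-amenable and $m$ is infinite. Bowen and Nevo \cite[Question 1.1]{BN} asked whether such ratios converge for free groups, and to what limit, and they discussed lattice actions on the plane and on de Sitter space as basic examples. Hochman \cite{Hochman} showed that free groups satisfy no general ratio ergodic theorem along balls, so the answer depends on the action.

For these examples the known theorems use matrix norms in place of word length. Ledrappier \cite{Ledrappier} and Nogueira \cite{Nogueira} found that dense lattice orbits in $\R^2$ are then distributed according to $dw/|w|$, which is not the invariant measure; see \cite{GW} for a general theory. Arnold's question on orbits in de Sitter space \cite[1996-15]{Arnold} was answered for norm balls in \cite{Maucourant,GN}. In infinite covolume, norm balls were studied by Maucourant and Schapira \cite{MS} on the plane and by Tamam and Warren \cite{TW} on the light cone. By \cite{MS}, the ratios then have no limit in general. Pumerantz \cite{Pumerantz} considered word length, and solved the corresponding problem on the projective line for one lattice with one generating set.

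Our first result solves the problem on the plane.

\begin{theorem}\label{thm:plane}
Let $\Gamma$ be a lattice in $\SL_2(\R)$, with any finite symmetric generating set, acting on $\R^2\setminus\{0\}$ with Lebesgue measure.
\begin{enumerate}
\item If $\Gamma$ is not cocompact, almost every orbit equidistributes.
\item If $\Gamma$ is cocompact, no orbit equidistributes.
\item Let $\Gamma=\SL_2(\Z)$, and let $v_1/v_2=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $p_j/q_j$. The orbit of $(v_1,v_2)$ equidistributes if and only if, for every $0<\eps<1$,
\begin{equation}\label{eq:cf}
\lim_{N\to\infty}\frac1{\log q_N}\sum_{j\le N,\ q_j>q_N^{1-\eps}}a_j=\infty.
\end{equation}
\end{enumerate}
\end{theorem}

For example, the $\SL_2(\Z)$-orbit of $(e,1)$ equidistributes, while that of $(\sqrt2,1)$ does not.

We now describe the general setting. For $d\ge2$, give $\R^{d+1}$ the form $\langle x,y\rangle=x_1y_1+\dots+x_dy_d-x_{d+1}y_{d+1}$. Let $\HH^d$ be the upper sheet of $\langle x,x\rangle=-1$, and let
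\[
V=\{v:\langle v,v\rangle=0,\ v_{d+1}>0\}
\]
be the light cone. Each $v\in V$ defines a point $[v]\in\partial\HH^d$. From now on $\Gamma$ is a non-elementary geometrically finite subgroup of $G=\SO(d,1)^\circ$, with critical exponent $\delta$, and $S$ is any finite symmetric generating set. To cover subgroups of $\SL_2(\R)$, we also allow $\Gamma$ to act with finite kernel; this affects no proof.

The cone carries a natural $\Gamma$-invariant Radon measure $m$, dual to the Burger--Roblin measure; see \S\ref{sec:measures}. For a lattice it is the $G$-invariant measure. Fix a point $o$ in the convex hull of the limit set, and put
\[
\rho(z)=\dist(z,\Gamma o).
\]
For $\xi\in\partial\HH^d$, let $(\xi_t)_{t\ge0}$ be the unit speed ray from $o$ to $\xi$.

\begin{definition}\label{def:super}
A radial limit point $\xi$ is \textbf{superlinear} if, for every $\eps>0$,
\[
\lim_{t\to\infty}\frac1t\int_t^{(1+\eps)t}e^{\rho(\xi_u)}\,du=\infty.
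\]
\end{definition}

This condition involves neither $S$ nor the choice of $o$. If $[v]$ is not a radial limit point, then $\Gamma v$ is closed and discrete. For all other vectors we have the following criterion.

\begin{theorem}\label{thm:main}
Let $v\in V$ be such that $[v]$ is a radial limit point. The orbit of $v$ equidistributes with respect to $m$ if and only if $[v]$ is superlinear.
\end{theorem}

\begin{corollary}\label{cor:ae}
If $\Gamma$ has a cusp of rank at least $2\delta-1$, then $m$-almost every orbit in $V$ equidistributes. Otherwise, $m$-almost no orbit does.
\end{corollary}

The first case includes every non-elementary finitely generated Fuchsian group with a cusp. So word balls give a ratio theorem in infinite covolume, where norm balls do not. The second case includes all lattices with $d\ge3$, and the Apollonian group.

Our last result is the word length version of Arnold's question on the de Sitter space $\dS^d=\{x:\langle x,x\rangle=1\}$.

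\begin{theorem}\label{thm:ds}
Let $\Gamma$ be a lattice in $G$, and give $\dS^d$ its $G$-invariant measure. If $d=2$, almost every orbit equidistributes. If $d\ge3$, almost no orbit does.
\end{theorem}

\begin{remark}
In the negative cases we prove that \eqref{eq:def} fails. We do not decide whether the orbit then has some other, non-invariant, limiting distribution.
\end{remark}

Word balls in $\Gamma$ are far from being F\o lner sets. The main point of the proof is that, when $[v]$ is superlinear, the part of the ball that carries $v$ into a given compact set nevertheless has negligible boundary. By duality this part consists of orbit points near a horosphere. Most of them are reached through deep cusp excursions, and shortening one such excursion lowers the word length while hardly moving $\gamma v$. Proving a ratio limit by local modifications of typical words is an idea from Kesten's work on self-avoiding walks \cite{Kesten}.

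We write $A\ll B$ or $A=O(B)$ for $|A|\le CB$, and $A\asymp B$ for $A\ll B\ll A$. Implied constants may always depend on $\Gamma$, $S$ and $o$. Other dependencies are given by subscripts or stated in the text.

In \S\ref{sec:prelim} we compare word length with hyperbolic geometry and prove the counting estimates that we need. In \S\ref{sec:duality} we pass from $V$ to horospheres and rule out concentration of mass in parabolic directions. The modification argument is in \S\ref{sec:spheres}, and Theorem \ref{thm:main} is proved in \S\ref{sec:proof}. The other results are proved in \S\ref{sec:apps}.

\section{Notation and preliminary results}\label{sec:prelim}

Let $\Lambda$ be the limit set and $\calc\subseteq\HH^d$ its convex hull. A point $\xi\in\Lambda$ is \emph{radial} if $\liminf_{t\to\infty}\rho(\xi_t)<\infty$. The remaining points of $\Lambda$ are parabolic, and there are countably many of them. We write $d_S(g,h)=|g\inv h|$, and note that $\dist(go,ho)\ll d_S(g,h)$.

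For $w\in V$, the function $b_w(z)=\log(-\langle w,z\rangle)$ is a Busemann function. It decreases with unit speed along rays to $[w]$, and $b_{\gamma w}(\gamma z)=b_w(z)$.

\subsection{Horoballs and cusps}

We recall the structure of the cusps from \cite{Bowditch}. There is a $\Gamma$-invariant family $\calh$ of disjoint open horoballs, one at each parabolic point, which falls into finitely many orbits and misses $\Gamma o$. There is a constant $D$ such that $\rho\le D$ on
\[
\calc_0=\calc\setminus\bigcup_{H\in\calh}H.
\]

For $H\in\calh$ we use upper half-space coordinates $(x,y)$ in which $H=\{y>1\}$, and we call $y$ the \emph{height}. For points $z,z'$ of $\HH^d\cup\partial\HH^d$ other than $\infty$, let $L_H(z,z')$ be the Euclidean distance between their $x$-coordinates. Put $\pi_H(x,y)=(x,1)$. If $z\in\calc\cup\Lambda$ has height at most $1$, then $\pi_H(z)\in\calc_0$.

The stabilizer $\Gamma_H$ preserves heights and acts on the $x$-coordinate by Euclidean isometries. It acts properly and cocompactly on an affine subspace, whose dimension $r(H)$ is the \emph{rank} of the cusp. The $x$-coordinates of points of $\calc$ are at bounded distance from this subspace. Hence, for $z,z'\in(\calc\cup\Lambda)\setminus\{\infty\}$, there is $p\in\Gamma_H$ with $L_H(pz,z')\ll1$, and
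\begin{equation}\label{eq:rank}
\#\{p\in\Gamma_H:L_H(pz,z)\le T\}\asymp T^{r(H)}\qquad(T\ge1).
\end{equation}
For the same reason, $\rho$ is bounded on horizontal segments joining points of $\calc\cap\partial H$, and
\begin{equation}\label{eq:height}
e^{\rho(x,y)}\asymp y\qquad\text{on }\calc\cap H.
\end{equation}

Since orbit points have height at most $1$, for all $g,h\in\Gamma$ we have
\begin{equation}\label{eq:horlower}
L_H(go,ho)\ll d_S(g,h).
\end{equation}
Conversely, following a horizontal segment gives
\begin{equation}\label{eq:horupper}
d_S(g,h)\ll1+L_H(go,ho)\quad\text{if $go,ho$ are within $D$ of $\partial H$.}
\end{equation}
Finally, since geodesics are semicircles,
\begin{equation}\label{eq:entry}
\dist(\pi_H(z),[z,z'])\le1\quad\text{if $z,z'\notin H$ and $L_H(z,z')\ge10$.}
\end{equation}

\subsection{Word length along geodesics}

For a geodesic segment $I\subset\calc$ and $q>0$, put
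\[
F_q(I)=\int_Ie^{q\rho}.
\]
Only $q=1$ and $q=2\delta$ will occur. Since $\rho$ is $1$-Lipschitz, a segment $I$ of length at least $1$ satisfies $\max_Ie^{q\rho}\ll F_q(I)$. It also satisfies $F_q(I')\ll_RF_q(I)$ for every segment $I'$ in its $R$-neighborhood.

The next lemma is essentially known, and we include a proof for completeness. Part (1) is proved by the method of Floyd \cite{Floyd} and Karlsson \cite{Karlsson}. For part (2), compare \cite{GMT}.

\begin{lemma}\label{lem:word}
Let $a,g,h\in\Gamma$.
\begin{enumerate}
\item If $\dist(ao,[go,ho])\le R$, then
\[
d_S(g,h)=d_S(g,a)+d_S(a,h)+O_R(1).
\]
\item We have $1+d_S(g,h)\asymp1+F_1([go,ho])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a geodesic in $\calc$ enters $H$ at $z$ and leaves it at $z'$. The integral of $y$ along $[z,z']$ is the Euclidean length of this arc. So \eqref{eq:height} gives
\begin{equation}\label{eq:crossing}
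F_1([z,z'])\asymp L_H(z,z').
\end{equation}
Replace each such crossing in $[go,ho]$ by the horizontal segment with the same endpoints. The new path has length $O(F_1([go,ho]))$, and $\rho$ is bounded on it. This proves the upper bound for $d_S$ in (2). On $[o,go]$, the function $\rho$ is at most the distance to the nearer endpoint. Therefore
\begin{equation}\label{eq:floyd}
|g|\ll e^{\dist(o,go)/2}.
\end{equation}

For (1) we may take $a=1$. Let $(g_i)$ be a word geodesic from $g$ to $h$, and let $k=\min|g_i|=|g_{i_0}|$. It suffices to show that $k\ll_R1$, so assume that $k$ is large. We have
\[
|g_i|\ge\max(k,|i-i_0|-k)\ge(k+|i-i_0|)/3.
\]
By \eqref{eq:floyd}, the angle at $o$ between $g_io$ and $g_{i+1}o$ is $O(e^{-\dist(o,g_io)})=O(|g_i|^{-2})$. Summing over $i$, the angle between $go$ and $ho$ is $O(1/k)$. But these two points are far from $o$, and $[go,ho]$ passes within $R$ of $o$. So the angle is bounded below in terms of $R$. This proves (1).

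It remains to prove the lower bound in (2). Fix a large constant $\ell$, and put $z_0=go$. Let $z_{j+1}$ be the first point of $\calc_0\cap[z_j,ho]$ at distance at least $\ell$ from $z_j$, or $ho$ if there is none, and stop on reaching $ho$. Choose $a_j\in\Gamma$ with $\dist(a_jo,z_j)\le D$, the first being $g$ and the last $h$. Repeated use of (1) gives
\[
d_S(g,h)\ge\sum_j\bigl(d_S(a_j,a_{j+1})-C\bigr),
\]
with $C\ge1$ independent of $\ell$. If $\ell$ is large, then $d_S(a_j,a_{j+1})\ge2C$ for all but the last $j$. Hence
\[
1+d_S(g,h)\gg\sum_j\bigl(1+d_S(a_j,a_{j+1})\bigr).
\]
Each $[z_j,z_{j+1}]$ is a segment of length at most $\ell$ followed by at most one crossing of a horoball. By \eqref{eq:crossing} and \eqref{eq:horlower}, $F_1([z_j,z_{j+1}])\ll1+d_S(a_j,a_{j+1})$. Summing over $j$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:backtrack}
Let $a$ lie on a word geodesic from $g$ to $h$. If $c\in\Gamma$ and $co$ is within $R$ of both $[ao,go]$ and $[ao,ho]$, then $d_S(a,c)\ll_R1$.
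\end{corollary}

\begin{proof}
Two applications of Lemma \ref{lem:word}(1) give
\[
d_S(g,h)=d_S(g,c)+d_S(c,h)+2d_S(a,c)+O_R(1).
\]
Now use the triangle inequality.
\end{proof}

\subsection{Measures and ergodic theorems}\label{sec:measures}

Let $\nu$ be the Patterson--Sullivan measure seen from $o$. In the coordinates $(\eta,s)=([w],b_w(o))$ on $V$, the invariant measure is
\[
dm=e^{\delta s}\,d\nu(\eta)\,ds.
\]
We use the following standard facts \cite{Sullivan79,Sullivan84,Roblin}.
\begin{itemize}
\item The measure $\nu$ has support $\Lambda$ and is carried by the radial points.
\item For $t\ge0$,
\begin{equation}\label{eq:count}
\#\{g\in\Gamma:\dist(o,go)\le t\}\asymp e^{\delta t}.
\end{equation}
\item For a fixed large $R$, the set of $\eta$ whose ray passes within $R$ of $go$, called the \emph{shadow} of $go$, has $\nu$-measure $\asymp e^{-\delta\dist(o,go)}$.
\item The Bowen--Margulis--Sullivan measure $\bms$ on $\Gamma\backslash\operatorname{T}^1\HH^d$ is finite and ergodic for the geodesic flow. We normalize it to have mass one.
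\end{itemize}
If $\Gamma$ has cusps and $r_{\max}$ is their largest rank, then $r_{\max}<2\delta$ and
\begin{equation}\label{eq:tail}
\bms\{\rho>t\}\asymp e^{-(2\delta-r_{\max})t};
\end{equation}
see \cite[\S\S1--2]{KO}. That paper assumes that $\Gamma$ is torsion free and Zariski dense. One reduces to this case by passing to a subgroup of finite index and to the smallest invariant totally geodesic subspace.

Put $I_q=\int e^{q\rho}\,d\bms$. By \eqref{eq:tail}, $I_q=\infty$ if and only if $\Gamma$ has a cusp and $q\ge2\delta-r_{\max}$. Geodesics with a common endpoint are asymptotic. So Birkhoff's theorem, applied to truncations of $e^{q\rho}$ when $I_q=\infty$, shows that for $\nu$-almost every $\eta$ and all $\eps>0$,
\begin{equation}\label{eq:birkhoff}
\lim_{t\to\infty}\frac1t\int_0^te^{q\rho(\eta_u)}du=\lim_{t\to\infty}\frac1{\eps t}\int_t^{(1+\eps)t}e^{q\rho(\eta_u)}du=I_q.
\end{equation}
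For lattices, the resulting behavior of word length along typical geodesics was studied in \cite{GMT,RT}.

We also need Roblin's classification of invariant measures. It requires the length spectrum to be non-arithmetic, which holds whenever there is a cusp \cite{Dalbo}.

\begin{theorem}[{\cite[Chapter 6]{Roblin}}]\label{thm:roblin}
Suppose that $\Gamma$ has a cusp. Every $\Gamma$-invariant Radon measure on $V$ carried by $\{w:[w]\text{ is radial}\}$ is a multiple of $m$.
\end{theorem}

\subsection{Counting lemmas}

We first show that many orbit points on a horosphere can be reached at linear cost. The construction is a variant of the trees of Bishop and Jones \cite{BJ}.

\begin{lemma}\label{lem:descent}
There is $R_0\ge1$ such that for every $\eps>0$ there is $K\ge1$ with the following property. Let $w\in V$ and $c\in\Gamma$, and suppose that $\sigma=-b_w(co)\ge K$. Then there are at least $e^{(\delta-\eps)\sigma}$ elements $g\in\Gamma$ such that
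\[
-R_0\le b_w(go)\le0,\qquad d_S(c,g)\le K\sigma,
\]
and $co$ is within $O(1)$ of the ray from $go$ to $[w]$.
\end{lemma}

\begin{proof}
We claim that if $R_0$ is large, then for all $w\in V$, $c\in\Gamma$ and $\tau\ge R_0$ there are $\gg e^{\delta\tau}$ elements $g$ with
\begin{equation}\label{eq:step}
\tau-R_0\le b_w(go)-b_w(co)\le\dist(co,go)\le\tau.
\end{equation}
We may take $c=1$. No boundary point is fixed by $\Gamma$. So by compactness there are a finite set $E\subset\Gamma$ and $\theta>0$ such that, for every $w$ and every $h$ with $\dist(o,ho)$ large, some $f\in E$ makes the angle at $o$ between $fho$ and $[w]$ at least $\theta$. For this $f$,
\[
b_w(fho)-b_w(o)=\dist(o,ho)+O(1).
\]
Apply this to all $h$ with $\tau-C\le\dist(o,ho)\le\tau-\max_{f\in E}\dist(o,fo)$. If $C$ is a large constant, there are $\gg e^{\delta\tau}$ such $h$ by \eqref{eq:count}. This proves the claim.

Fix a large $\tau_0\ge R_0$, and assume that $\sigma\ge\tau_0$. Write $\sigma=N\tau_1$ with $N$ an integer and $\tau_1\in[\tau_0,2\tau_0]$, and put $\lambda_i=-(N-i)\tau_1$. We construct chains $c=g_0,g_1,\dots,g_N$ with $b_w(g_io)\in[\lambda_i-R_0,\lambda_i]$. Given $g_{i-1}$, choose $g_i$ by applying \eqref{eq:step} at $g_{i-1}$ with
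\[
\tau=\lambda_i-b_w(g_{i-1}o)\in[\tau_1,\tau_1+R_0].
\]
Each step has $\gg e^{\delta\tau_1}$ choices, and $d_S(g_{i-1},g_i)\ll_{\tau_0}1$.

Take half-space coordinates in which $b_w=-\log y$, and write $g_io=(x_i,y_i)$. By \eqref{eq:step}, $|x_i-x_{i-1}|\ll y_{i-1}\asymp e^{-\lambda_{i-1}}$. Summing a geometric series shows that $g_io$ is within $O(1)$ of $(x_N,e^{-\lambda_i})$, uniformly in $\tau_0$. In particular, $co$ is within $O(1)$ of the ray from $g_No$ to $[w]$. It also follows that $g_N$ determines each $g_i$ up to $O(1)$ choices.

Thus $g_N$ takes at least $C_1^{-N}e^{\delta\sigma}$ values, with $C_1$ independent of $\tau_0$. Since $N\le\sigma/\tau_0$, the lemma follows on choosing $\tau_0$, and then $K$, large enough.
\end{proof}

Next we show that geodesics without large excursions are exponentially rare.

\begin{lemma}\label{lem:gap}
Suppose that $\Gamma$ has a cusp, and let
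\[
A(t,\kappa)=\{h\in\Gamma:\dist(o,ho)\le t,\ F_{2\delta}([o,ho])\le\kappa t\}.
\]
For every $\kappa\ge1$ there is $\theta>0$ such that $\#A(t,\kappa)\ll_\kappa e^{(\delta-\theta)t}$.
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{eq:littleo}
\#A(t,\kappa)=o(e^{\delta t})\quad\text{for every }\kappa.
\end{equation}
Fix $T$. At most $O(e^{\delta(t-T)})$ elements have $\dist(o,ho)\le t-T$. The shadows of the other elements of $A(t,\kappa)$ have measure $\gg e^{-\delta t}$ and overlap $O_T(1)$ times. They lie in the set of $\eta$ with $\int_0^{t-T}e^{2\delta\rho(\eta_u)}du\ll\kappa t$. Since $I_{2\delta}=\infty$, the measure of this set tends to zero by \eqref{eq:birkhoff}. Letting $t\to\infty$ and then $T\to\infty$ gives \eqref{eq:littleo}.

Now fix a large integer $\tau$, and let $t\ge8\tau$. By \eqref{eq:count}, we need only count those $h\in A(t,\kappa)$ with $\dist(o,ho)\ge t/2$. The sum of $e^{2\delta\rho}$ over the points of $[o,ho]$ at integer distance from $o$ is $O(\kappa t)$. By choosing a suitable residue class modulo $\tau$, we obtain points $z_0,\dots,z_N$ on $[o,ho]$, spaced $\tau$ apart and reaching within $\tau$ of both ends, such that
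\[
\sum_je^{2\delta\rho(z_j)}\ll\kappa N,\qquad \frac t{2\tau}-2\le N\le\frac t\tau.
\]
Below, the constants $\kappa_i$ depend on $\kappa$ but not on $\tau$. Put $\rho_j=\lceil\rho(z_j)\rceil$, so that $\sum\rho_j\le\kappa_1N$. Choose $h_j\in\Gamma$ with $\dist(h_jo,z_j)\le\rho_j$. Also put $h_{-1}=1$, $h_{N+1}=h$ and $\rho_{-1}=\rho_{N+1}=0$.

The element $h$ is the product of the elements $f_j=h_{j-1}\inv h_j$ for $0\le j\le N+1$. Given the sequence $(\rho_j)$, there are $O(e^{\delta(\tau+\rho_{j-1}+\rho_j)})$ possibilities for $f_j$. By Markov's inequality, at least half of the indices $1\le j\le N$ satisfy
\[
\rho_{j-1},\rho_j\le\kappa_2,\qquad F_{2\delta}([z_{j-1},z_j])\le\kappa_2\tau.
\]
For these indices $f_j\in A(\tau+2\kappa_2,\kappa_3)$. By \eqref{eq:littleo}, this set has at most $\alpha e^{\delta\tau}$ elements, where $\alpha\to0$ as $\tau\to\infty$.

There are $e^{O_\kappa(N)}$ choices for the sequence $(\rho_j)$ and for the set of these indices. So the number of $h$ with a given $N$ is at most $\kappa_4^N\alpha^{N/2}e^{\delta(t+2\tau)}$. Choose $\tau$ so that $\kappa_4\alpha^{1/2}\le1/2$, and sum over $N\ge t/(2\tau)-2$.
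\end{proof}

\section{Duality between orbits in $V$ and horospheres}\label{sec:duality}

As in \cite{Ledrappier}, we convert the problem into one about a single horosphere. Fix $v\in V$ such that $\xi=[v]$ is radial. Dilations commute with $\Gamma$ and multiply $m$ by constants, so we may assume that $b=b_v$ vanishes at $o$. Put
\[
\mu_n=\sum_{|\gamma|\le n}\boldsymbol\delta_{\gamma v},\qquad B_\beta=\{w\in V:|b_w(o)|\le\beta\},
\]
where $\boldsymbol\delta_w$ is the Dirac mass at $w$. The compact sets $B_\beta$ exhaust $V$. We have $g\inv v\in B_\beta$ exactly when $g$ belongs to
\[
\Gamma(\beta)=\{g\in\Gamma:|b(go)|\le\beta\}.
\]
Hence
\[
N_n(\beta):=\mu_n(B_\beta)=\#\{g\in\Gamma(\beta):|g|\le n\}.
\]
Put $\beta_0=R_0+1$ and $N_n=N_n(\beta_0)$. Since $\xi$ is radial, $b$ is unbounded below on $\Gamma o$. So $N_n\to\infty$ by Lemma \ref{lem:descent}.

For $g\in\Gamma$, let $t(g)=\frac12\dist(o,go)$, and let $\zeta_g(u)$, $u\ge0$, be the unit speed ray from $go$ to $\xi$. Note that $g\inv\zeta_g$ is the ray from $o$ to $[g\inv v]$.

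\begin{lemma}\label{lem:tripod}
Let $g\in\Gamma(\beta)$ and $t=t(g)$. Then $\dist(\xi_u,\zeta_g(u))\ll_\beta1$ for $u\ge t$, and $[o,go]$ is at Hausdorff distance $O_\beta(1)$ from $[o,\xi_t]\cup[go,\zeta_g(t)]$.
\end{lemma}

\begin{proof}
Take half-space coordinates with $\xi=\infty$ and $o=(0,1)$. Then $go=(x,y)$ with $y\asymp_\beta1$ and $1+|x|\asymp_\beta e^t$. Both rays are vertical, and $[o,go]$ rises to height $\asymp_\beta e^t$. The two assertions follow.
\end{proof}

The next proposition shows that the orbit does not accumulate mass in parabolic directions. It does not require $\xi$ to be superlinear.

\begin{proposition}\label{prop:cusp}
Let $\eta$ be a parabolic point and let $\beta,\eps>0$. There are a neighborhood $U$ of $\eta$ in $\partial\HH^d$ and a constant $C$ such that, for all $n$,
\[
\mu_n(\{w\in B_\beta:[w]\in U\})\le\eps N_n+C.
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\eta$ and $\beta$. Let $H_\eta\in\calh$ be based at $\eta$, and let $r$ be its rank. Consider $g\in\Gamma(\beta)$ with $|g|\le n$ and $g\inv\xi\in U$. Put
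\[
H=gH_\eta,\qquad L=L_H(go,\xi)=L_{H_\eta}(o,g\inv\xi).
\]
By shrinking $U$, we can make $L$ as large as we wish for all such $g$. In the coordinates of $H$,
\begin{equation}\label{eq:buse}
b(x,y)=\log\frac{|x-\xi|^2+y^2}{y}-\sigma_H,\qquad\text{where }\sigma_H=-b(\pi_H(\xi)).
\end{equation}
The height of $go$ depends only on $\eta$, so $e^{\sigma_H}\asymp L^2$. The elements $g$ with a given $H$ lie in one coset of $\Gamma_H$. By \eqref{eq:rank}, there are $O(e^{r\sigma_H/2})$ of them.

Since $b(o)=0$, formula \eqref{eq:buse} also gives
\[
L_H(o,\xi)\ll Le^{-\dist(o,H)/2}.
\]
Fix a large constant $s_0$, and discard the finitely many $H$ with $\dist(o,H)\le s_0$. This removes finitely many $g$, which accounts for $C$. For the remaining $g$ we have $L_H(o,go)\ge L/2\ge10$.

Choose $c_H,c_H'\in\Gamma$ with $c_Ho$ within $D$ of $\pi_H(\xi)$ and $c_H'o$ within $D$ of $\pi_H(o)$. By \eqref{eq:entry} and Lemma \ref{lem:word}(1),
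\[
|g|=|c_H'|+d_S(c_H',g)+O(1).
\]
Here $d_S(c_H',g)\gg L$ by \eqref{eq:horlower}, while $d_S(c_H,c_H')\ll1+Le^{-s_0/2}$ by \eqref{eq:horupper}. For large $s_0$ and $L$ it follows that
\[
n-|c_H|\gg L\asymp e^{\sigma_H/2}.
\]

Fix $0<\eps'<\delta-r/2$, and apply Lemma \ref{lem:descent} to $v$, $c_H$ and $\eps'$. We obtain a set $\mathcal D_H\subset\Gamma(\beta_0)$ with $\gg e^{(\delta-\eps')\sigma_H}$ elements. Each has word length at most $|c_H|+O(\sigma_H)$, which is at most $n$ when $U$ is small.

If $g'\in\mathcal D_H$ and $j\le\sigma_H<j+1$, then $H$ is within $O(1)$ of $\zeta_{g'}(j)$. Since the horoballs are disjoint, $g'$ and $j$ determine $H$ up to $O(1)$ choices. So at most $O(e^{-(\delta-\eps')j}N_n)$ horoballs with $j\le\sigma_H<j+1$ occur. The number of remaining $g$ is therefore
\[
\ll\sum_{j\ge j_0}e^{(r/2-\delta+\eps')j}N_n,
\]
where $j_0\to\infty$ as $U$ shrinks. This proves the proposition.
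\end{proof}

\begin{corollary}\label{cor:harnack}
For every $\beta$ there are $C$ and $k$ such that $N_n(\beta)\le CN_{n+k}$ for all $n\ge0$.
\end{corollary}

\begin{proof}
The points of $\Gamma v\cap B_\beta$ lie in the compact set $\{w\in B_\beta:[w]\in\Lambda\}$. It suffices to prove such a bound near each point $w$ of this set. If $[w]$ is parabolic, use Proposition \ref{prop:cusp}. If $[w]$ is radial, Lemma \ref{lem:descent} gives $a\in\Gamma$ with $aw$ in the interior of $B_{\beta_0}$. Then $a\inv B_{\beta_0}$ is a neighborhood of $w$, and $\mu_n(a\inv B_{\beta_0})\le N_{n+|a|}$.
\end{proof}

\section{Word spheres are negligible}\label{sec:spheres}

This section is devoted to the following estimate.

\begin{theorem}\label{thm:sphere}
If $\xi$ is superlinear, then $N_n(\beta)-N_{n-1}(\beta)=o(N_n)$ for every $\beta>0$.
\end{theorem}

Assume that $\xi$ is superlinear. Then $\rho$ is unbounded on $\calc$, so $\Gamma$ has a cusp. Fix $\beta$, and allow all constants in this section to depend on it. Put
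\[
F(g)=\int_0^{t(g)}e^{2\delta\rho(\zeta_g(u))}\,du.
\]
We call $g\in\Gamma(\beta)$ \emph{$\kappa$-shallow} if $F(g)\le\kappa\,t(g)$. We first show that shallow elements are rare, and then that the others can be shortened.

\begin{proposition}\label{prop:shallow}
For every $\kappa\ge1$, the number of $\kappa$-shallow elements $g$ with $|g|\le n$ is $o(N_n)$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\kappa$.

\textbf{Step 1: An upper bound for shallow elements.} Let $g$ be $\kappa$-shallow, with $t=t(g)$ large. Then $\rho\ll\log t$ on $[go,\zeta_g(t)]$. Let $u\le t$ be the last time at which $\zeta_g(u)\in\calc_0$. Between times $u$ and $t$ the ray stays in one horoball, at heights $t^{O(1)}$. So $t-u\ll\log t$. Choose $a\in\Gamma$ with $ao$ within $D$ of $\zeta_g(u)$. Lemmas \ref{lem:tripod} and \ref{lem:word}(1) give
\begin{equation}\label{eq:a}
\dist(ao,\xi_t)\ll\log t,\qquad|a|\le|g|+O(1).
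\end{equation}
Moreover $a\inv g\in A(t+D,\kappa')$ for some constant $\kappa'$.

Given the integer part of $t$, there are $t^{O(1)}$ possibilities for $a$. So by Lemma \ref{lem:gap} there is $\theta>0$ such that
\begin{equation}\label{eq:shallowcount}
\#\{g:g\text{ is $\kappa$-shallow},\ t(g)\le t\}\ll e^{(\delta-\theta)t}.
\end{equation}

\textbf{Step 2: A lower bound for $N_n$.} If there are only finitely many $\kappa$-shallow elements, we are done because $N_n\to\infty$. Otherwise, among those with $|g|\le n$, choose one with $t=t(g)$ maximal. Then $t\to\infty$ as $n\to\infty$. By \eqref{eq:shallowcount}, it suffices to show that for every small $\eps>0$ and all large $n$,
\begin{equation}\label{eq:lower}
N_n\ge e^{(\delta-\eps)(1-\eps)t}.
\end{equation}
Let $K$ be given by Lemma \ref{lem:descent} for this $\eps$, and let $a$ be as in \eqref{eq:a}. Constants may now depend on $K$ as well.

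The segment $[o,ao]$ passes within $O(1)$ of every $\xi_u$ with $u\le t-O(\log t)$. By Lemma \ref{lem:word}(2) and superlinearity, $|a|/t\to\infty$. Hence a word geodesic from $1$ to $a$ contains an element $a'$ with $d_S(a',a)=\lceil3Kt\rceil$. By Lemma \ref{lem:word}(2),
\begin{equation}\label{eq:cost}
F_1([a'o,ao])\ll t.
\end{equation}
In particular, $\rho\ll\log t$ on $[a'o,ao]$.

Let $z\in[a'o,ao]$ be within $O(1)$ of both $[o,ao]$ and $[o,a'o]$. Then $[a'o,z]$ is within $O(1)$ of $[a'o,o]$. By Corollary \ref{cor:backtrack}, every point of $\calc_0$ on $[a'o,z]$ is within $O(1)$ of $a'o$. The rest of $[a'o,z]$ lies in one horoball, so it has length $O(\log t)$. Thus $a'o$ is within $O(\log t)$ of $[o,ao]$, and hence of some $\xi_s$ with $s\le t$.

It follows that $[a'o,ao]$ passes within $O(1)$ of every $\xi_u$ with
\[
s+O(\log t)\le u\le t-O(\log t).
\]
By \eqref{eq:cost}, the integral of $e^{\rho(\xi_u)}$ over this range is $O(t)$. Superlinearity therefore forces $s=(1-o(1))t$. So for large $n$,
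\[
(1-\eps)t\le-b(a'o)\le2t.
\]
Lemma \ref{lem:descent}, applied to $v$ and $a'$, now gives at least $e^{(\delta-\eps)(1-\eps)t}$ elements of $\Gamma(\beta_0)$. Their word lengths are at most $|a|-3Kt+2Kt$, which is at most $n$ by \eqref{eq:a}. This proves \eqref{eq:lower}.
\end{proof}

\begin{proposition}\label{prop:shorten}
There is a constant $C$ such that for every sufficiently large integer $J$ there is $\kappa\ge1$ with the following property. For every $n$, the sets
\begin{align*}
\mathcal A&=\{g\in\Gamma(\beta):|g|=n,\ g\text{ is not $\kappa$-shallow}\},\\
\mathcal A'&=\{g\in\Gamma(\beta+1):n-2J\le|g|\le n-J/2\}
\end{align*}
satisfy $\#\mathcal A\le C\,\#\mathcal A'$.
\end{proposition}

\begin{proof}
All implied constants in this proof are independent of $J$ and $n$. We use a parameter $M$, chosen large in terms of $J$.

\textbf{Step 1: Weights on excursions.} For $t(g)>0$ and $H\in\calh$, let $F_H(g)$ be the part of the integral $F(g)$ over the times at which $\zeta_g(u)\in H$. Put
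\[
\omega(g,H)=F_H(g)/F(g),\qquad\text{so that}\qquad\sum_H\omega(g,H)\le1.
\]
Call $H$ \emph{deep} for $g$ if $[go,\zeta_g(t(g))]$ reaches height at least $M$ in $H$. The times spent outside deep horoballs contribute $O(M^{2\delta}t(g))$ to $F(g)$. So, if $\kappa$ is large in terms of $M$,
\begin{equation}\label{eq:half}
\sum_{H\text{ deep for }g}\omega(g,H)\ge\frac12\qquad(g\in\mathcal A).
\end{equation}

Fix $g\in\mathcal A$ and a horoball $H$ that is deep for $g$, and use the coordinates of $H$. The ray $\zeta_g$ reaches height $M$. By Lemma \ref{lem:tripod}, the segment $[o,go]$ reaches height $\gg M$. Hence
\begin{equation}\label{eq:far}
L_H(go,\xi)\gg M,\qquad L_H(go,o)\gg M.
\end{equation}
For a constant $C_1\ge1$ to be fixed in Step 3, let
\[
P(g,H)=\{p\in\Gamma_H:L_H(pgo,go)\le C_1J\}.
\]

\textbf{Step 2: Stability of the weights.} We show that every $p\in P(g,H)$ satisfies
\begin{equation}\label{eq:stable}
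pg\in\Gamma(\beta+1),\qquad\omega(pg,H)\asymp\omega(g,H).
\end{equation}
The points $go$ and $pgo$ have the same height. By \eqref{eq:buse}, \eqref{eq:far} and the distance formula in the half-space, replacing $g$ by $pg$ changes both $b(go)$ and $t(g)$ by $O(J/M)$. For large $M$ these changes are at most $1$, which proves the first assertion.

Let $u_1$ be the time at which the vertical ray from $go$ reaches height $C_1J$. If $M$ is large, \eqref{eq:far} shows that $\zeta_g(u)$ is within distance $1$ of the corresponding point of this vertical ray for all $u\le u_1$. The same holds for $pg$. The two vertical rays are related by $p$, and at time $u_1$ they are within distance $1$ of each other. Since $\zeta_g$ and $\zeta_{pg}$ have the same endpoint, the distance between them does not increase. Therefore
\[
\dist(\zeta_{pg}(u),p\zeta_g(u))\le2\quad(u\le u_1),\qquad
\dist(\zeta_{pg}(u),\zeta_g(u))\le3\quad(u\ge u_1).
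\]
Both $\rho$ and the height are invariant under $p$. Hence $F(pg)\asymp F(g)$. Likewise, the greatest height $Y$ of $[go,\zeta_g(t(g))]$ is comparable to the corresponding height for $pg$. Integrating \eqref{eq:height} along a semicircle gives $F_H(g)\asymp Y^{2\delta}\asymp F_H(pg)$. This proves \eqref{eq:stable}.

\textbf{Step 3: Shortening the excursion.} We show that $pg\in\mathcal A'$ for $\gg J^{r(H)}$ elements $p\in P(g,H)$.

Choose $a\in\Gamma$ with $ao$ within $D$ of $\pi_H(go)$. By \eqref{eq:horlower} and \eqref{eq:far}, we have $|a|>J$. Let $a'$ lie on a word geodesic from $1$ to $a$, with $d_S(a',a)=J$, and put $z=\pi_H(a'o)$.

Since $L_H(a'o,ao)\ll J$, we have $L_H(a'o,o)\ge10$. So $z$ is within $1$ of $[a'o,o]$ by \eqref{eq:entry}. The point $z$ is also within $O(1)$ of $[a'o,ao]$. Indeed, it is the nearest point to $a'o$ in the convex set $\overline H$, and $ao$ is within $D$ of this set. Choose $p_0\in\Gamma_H$ with $p_0ao$ within $O(1)$ of $z$. Corollary \ref{cor:backtrack} gives $d_S(a',p_0a)\ll1$. Thus
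\[
|p_0a|=|a|-J+O(1),\qquad d_S(p_0a,a)=J+O(1).
\]

By \eqref{eq:rank} and \eqref{eq:horupper}, there are $\gg J^{r(H)}$ elements $p\in\Gamma_H$ with $d_S(pa,p_0a)\le J/4$. By \eqref{eq:horlower}, they satisfy $L_H(pgo,go)\ll J$. We take $C_1$ to be at least the implied constant here, so that they belong to $P(g,H)$.

For each such $p$, and also for $p=1$, \eqref{eq:far} and \eqref{eq:entry} show that $[o,pgo]$ passes within $O(1)$ of $pao$. By Lemma \ref{lem:word}(1),
\[
|pg|=|pa|+d_S(a,g)+O(1).
\]
Subtracting the case $p=1$, we obtain
\[
\bigl||pg|-(n-J)\bigr|\le J/4+O(1).
\]
Together with \eqref{eq:stable}, this gives $pg\in\mathcal A'$ when $J$ is large.

\textbf{Step 4: Double counting.} Given $g'$ and $H$, by \eqref{eq:rank} there are $O(J^{r(H)})$ ways to write $g'=pg$ with $p\in P(g,H)$. Combining \eqref{eq:half}, \eqref{eq:stable} and Step 3, we get
\begin{align*}
\tfrac12\#\mathcal A&\le\sum_{g\in\mathcal A}\ \sum_{H\text{ deep for }g}\omega(g,H)\\
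&\ll\sum_{g\in\mathcal A}\ \sum_{H\text{ deep for }g}J^{-r(H)}\sum_{\substack{p\in P(g,H)\\ pg\in\mathcal A'}}\omega(pg,H)\\
&\ll\sum_{g'\in\mathcal A',\ t(g')>0}\ \sum_H\omega(g',H)\le\#\mathcal A'.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By Corollary \ref{cor:harnack}, there are $C'$ and $k$ with $N_{n-k}(\beta+1)\le C'N_n$. Fix an integer $\ell\ge1$ and a large integer $J_0\ge2k$. Apply Proposition \ref{prop:shorten} with $J=5^iJ_0$ for $0\le i<\ell$, and let $\kappa$ be the largest of the resulting constants.

The $\ell$ sets $\mathcal A'$ are disjoint, and all are counted by $N_{n-k}(\beta+1)$. So at most $CC'N_n/\ell$ elements of $\Gamma(\beta)$ of length $n$ fail to be $\kappa$-shallow. By Proposition \ref{prop:shallow},
\[
\limsup_{n\to\infty}\frac{N_n(\beta)-N_{n-1}(\beta)}{N_n}\le\frac{CC'}\ell.
\]
Now let $\ell\to\infty$.
\end{proof}

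\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove the theorem in the following more detailed form.

\begin{theorem}\label{thm:equiv}
In the notation of \S\ref{sec:duality}, the following are equivalent.
\begin{enumerate}
\item The point $\xi$ is superlinear.
\item The orbit of $v$ equidistributes with respect to $m$.
\item $N_{n+1}/N_n\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: (1) implies (2).} By Theorem \ref{thm:sphere}, $N_{n+1}/N_n\to1$. Corollary \ref{cor:harnack} then shows that the measures $\mu_n/N_n$ are uniformly bounded on each compact set. Let $\lambda$ be a vague limit of a subsequence.

For $s\in S$ and $\varphi\in C_c(V)$ supported in $B_\beta$,
\begin{equation}\label{eq:folner}
|\mu_n(\varphi\circ s)-\mu_n(\varphi)|\le\|\varphi\|_\infty\bigl(N_{n+1}(\beta)-N_{n-1}(\beta)\bigr)=o(N_n).
\end{equation}
Hence $\lambda$ is $\Gamma$-invariant. It is supported on the cone over $\Lambda$. By Proposition \ref{prop:cusp}, it gives no mass to any of the countably many parabolic rays. So $\lambda$ is a multiple of $m$ by Theorem \ref{thm:roblin}. Since $m(\partial B_{\beta_0})=0$, we have $\lambda(B_{\beta_0})=1$. Thus the whole sequence $\mu_n/N_n$ converges to $m/m(B_{\beta_0})$.

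\textbf{Step 2: (2) implies (3).} Let $f\in\Gamma$ be loxodromic, with attracting point $\eta$. The points $f^jo$, $j\ge0$, lie within some distance $R$ of the ray from $o$ to $\eta$. Given $j$, choose a neighborhood $U$ of $\eta$ whose rays all pass within $R+1$ of $f^jo$. Choose $\varphi\in C_c(V)$ supported in $\{w\in B_1:[w]\in U\}$, with $\varphi\ge0$ and $m(\varphi)>0$.

Suppose that $\gamma v\in\supp\varphi$. By Lemma \ref{lem:tripod} with $g=\gamma\inv$, the first half of $[o,\gamma o]$ follows the ray from $o$ to $[\gamma v]$. So $[o,\gamma o]$ passes within $R+O(1)$ of $f^jo$, except for finitely many $\gamma$. Lemma \ref{lem:word}(1) gives
\[
|f^{-j}\gamma|=|\gamma|-|f^j|+O_R(1).
\]
Fix $j$ so large that this is at most $|\gamma|-1$. Then
\[
\mu_{n+1}(\varphi)\le\mu_n(\varphi\circ f^j)+O_\varphi(1).
\]
By (2) and the invariance of $m$, both $\mu_n(\varphi)$ and $\mu_n(\varphi\circ f^j)$ are asymptotic to $N_nm(\varphi)/m(B_{\beta_0})$. Since $N_n$ is non-decreasing and unbounded, (3) follows.

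\textbf{Step 3: (3) implies (1).} Suppose that $\xi$ is not superlinear. Then there are $\eps,C>0$ and arbitrarily large $t$ with
\[
\int_t^{(1+3\eps)t}e^{\rho(\xi_u)}du\le Ct.
\]
Constants below may depend on $\eps$ and $C$. Choose
\[
s\in[t,(1+\eps)t],\qquad s'\in[(1+2\eps)t,(1+3\eps)t]
\]
with $\rho(\xi_s),\rho(\xi_{s'})\le\log(C/\eps)$. Let $co$ and $c'o$ be orbit points nearest to $\xi_s$ and $\xi_{s'}$. By Lemma \ref{lem:word}(2), $d_S(c,c')\ll t$.

By Lemmas \ref{lem:tripod} and \ref{lem:word}(1), there is an integer $k$, independent of $t$, such that every $g\in\Gamma(\beta_0)$ with $t(g)\ge s$ has $|g|>|c|-k$. Put $n=|c|-k$, which tends to infinity with $t$. Every element counted by $N_n$ has $t(g)<s$. By Lemma \ref{lem:tripod}, it then satisfies $\dist(go,co)\le s+O(1)$. So \eqref{eq:count} gives $N_n\ll e^{\delta s}$.

On the other hand, fix a small $\eps'>0$ and apply Lemma \ref{lem:descent} to $v$ and $c'$. This gives $N_{n'}\gg e^{(\delta-\eps')s'}$ for some $n'$ with $0\le n'-n\ll_{\eps'}t$. Since $s'-s\ge\eps t$, we get $\log(N_{n'}/N_n)\gg t$ when $\eps'$ is small enough. But (3) implies that $\log(N_{n'}/N_n)=o(t)$, a contradiction.
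\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Typical null vectors}

\begin{proof}[Proof of Corollary \ref{cor:ae}]
By \eqref{eq:birkhoff}, $\nu$-almost every point is superlinear if $I_1=\infty$, and almost no point is superlinear if $I_1<\infty$. The first case occurs exactly when $\Gamma$ has a cusp and $2\delta-r_{\max}\le1$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{The plane}

The map
\[
\Phi(v_1,v_2)=(v_1^2-v_2^2,\ 2v_1v_2,\ v_1^2+v_2^2)
\]
is a double cover $\R^2\setminus\{0\}\to V$. It is equivariant for a homomorphism $\SL_2(\R)\to\SO(2,1)^\circ$ with kernel $\{\pm I\}$. When $\Gamma$ is a lattice, $\Phi$ sends Lebesgue measure to a multiple of $m$.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
We claim that the orbit of $v$ equidistributes if and only if $[\Phi(v)]$ is radial and superlinear. If the orbit of $v$ equidistributes, so does that of $\Phi(v)$. The latter is then not discrete, so $[\Phi(v)]$ is radial and Theorem \ref{thm:main} applies.

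Conversely, suppose that $[\Phi(v)]$ is radial and superlinear. Normalize the counting measures in the plane by the numbers $N_n$ attached to $\Phi(v)$. Since $\Phi$ is proper, these measures are locally bounded, and \eqref{eq:folner} holds for them. So every limit is $\Gamma$-invariant. It projects to $m/m(B_{\beta_0})$, and is therefore absolutely continuous. By Moore's theorem \cite{Moore}, $\Gamma$ is ergodic on $\R^2$. Hence the limit is a multiple of Lebesgue measure, and its projection determines the multiple. This proves the claim.

A non-cocompact lattice has $\delta=r_{\max}=1$, so $I_1=\infty$. This gives (1). For a cocompact lattice $\rho$ is bounded, which gives (2).

For (3), identify $\xi=[\Phi(v)]$ with $v_1/v_2$, and put $t_j=2\log q_j$. The classical coding of geodesics on the modular surface by continued fractions \cite{Series} gives
\[
\rho(\xi_u)=\min_j|u-t_j|+O_\xi(1).
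\]
So the integral of $e^{\rho(\xi_u)}$ over $[t_{j-1},t_j]$ is $\asymp q_j/q_{j-1}-1$. Since $a_j\le q_j/q_{j-1}\le a_j+1$ and $q_{j+1}\ge2q_{j-1}$, we obtain
\begin{equation}\label{eq:cfsum}
1+\int_{t_i}^{t_N}e^{\rho(\xi_u)}du\asymp a_{i+1}+\dots+a_N\qquad(i<N).
\end{equation}
Taking $i$ to be the last index with $q_i\le q_N^{1-\eps}$ shows that superlinearity implies \eqref{eq:cf}.

Conversely, suppose that the integral over $[t,(1+3\eps)t]$ is $O(t)$ for arbitrarily large $t$. Then $\rho(\xi_u)\ll\log t$ on this interval. So its first third contains some $t_i$, and its last third contains some $t_N$. By \eqref{eq:cfsum}, $a_{i+1}+\dots+a_N\ll\log q_N$. Hence \eqref{eq:cf} fails with $\eps/(1+2\eps)$ in place of $\eps$.
\end{proof}

\subsection{De Sitter space}

A point $x\in\dS^d$ corresponds to an oriented hyperplane $\Pi_x=\HH^d\cap x^\perp$. The sets $\{x:\dist(o,\Pi_x)\le\beta\}$ are compact. We now write $\mu_n=\sum_{|\gamma|\le n}\boldsymbol\delta_{\gamma x}$.

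\begin{proof}[Proof of Theorem \ref{thm:ds}]
\textbf{Step 1: The case $d=2$.} Here $\dS^2=G/A$, where $A=\{a_t\}$ is the group of translations along a geodesic through $o$. Let $x=hA$, and put $z_t=ha_to$. By Birkhoff's theorem, for almost every $x$ the orbit $\Gamma ha_t$ equidistributes in $\Gamma\backslash G$, both as $t\to\infty$ and as $t\to-\infty$. Fix such an $x$.

We thicken test functions as in \cite{Ledrappier}. Given $\varphi\ge0$ in $C_c(G/A)$, choose $\tilde\varphi\ge0$ in $C_c(G)$ with $\varphi(gA)=\int\tilde\varphi(ga_t)dt$. Put $\Psi(\Gamma g)=\sum_\gamma\tilde\varphi(\gamma g)$. Then
\[
\mu_n(\varphi)=\int_\R\sum_{|\gamma|\le n}\tilde\varphi(\gamma ha_t)\,dt.
\]
Choose $R>\dist(o,z_0)$ so large that $\tilde\varphi(\gamma ha_t)\ne0$ implies $\dist(\gamma\inv o,z_t)\le R$. Let $T_n^+$ and $-T_n^-$ be the largest and smallest $t$ such that $z_t$ is within $R$ of some $go$ with $|g|\le n$. Then $T_n^\pm\to\infty$.

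Let $g_n$ be an element realizing $T_n^+$. Suppose that $go$ is within $R$ of $z_t$, where $0\le t\le T_n^+-C$. If $C$ is large in terms of $R$, Lemma \ref{lem:word}(1) gives
\[
|g|=|g_n|-d_S(g,g_n)+O_R(1)\le n.
\]
Negative times are treated in the same way. Hence
\[
\int_{-T_n^-+C}^{T_n^+-C}\Psi(\Gamma ha_t)\,dt\le\mu_n(\varphi)\le\int_{-T_n^-}^{T_n^+}\Psi(\Gamma ha_t)\,dt.
\]
So $\mu_n(\varphi)/(T_n^++T_n^-)$ converges to the mean of $\Psi$, which is a fixed multiple of $\int\varphi$. One $R$ serves for any finite family of test functions, and \eqref{eq:def} follows.

\textbf{Step 2: Equidistribution forces subexponential growth.} Suppose that the orbit of $x\in\dS^d$ equidistributes. Let $f\in\Gamma$ be loxodromic, with attracting point $\eta$. Choose a nonzero $\varphi\ge0$ in $C_c(\dS^d)$ such that no hyperplane in its support has $\eta$ in its boundary.

If $\gamma x\in\supp\varphi$, then $\gamma o$ is within $\dist(o,\Pi_x)$ of such a hyperplane. So these points $\gamma o$ avoid a neighborhood of $\eta$. It follows that $[f^jo,\gamma o]$ passes at bounded distance from $o$, uniformly in these $\gamma$ and in large $j$. By Lemma \ref{lem:word}(1), we can fix $j$ so that $|f^{-j}\gamma|\ge|\gamma|+1$ for all these $\gamma$. Then
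\[
\mu_{n+1}(\varphi\circ f^j)\le\mu_n(\varphi).
\]
By \eqref{eq:def}, $\mu_{n+1}(\varphi)/\mu_n(\varphi)\to1$. Using \eqref{eq:def} again, $\mu_n(B)\le e^{o(n)}$ for every compact set $B$.

\textbf{Step 3: Exponential growth when $d\ge3$.} Now $\delta=d-1$, and every cusp has rank $d-1<2\delta-1$. So $I_1<\infty$. The measure $\nu$ is Lebesgue measure. By Fubini's theorem, for almost every $x$, \eqref{eq:birkhoff} holds with $q=1$ at almost every point of the $(d-2)$-sphere $\partial\Pi_x$. Fix such an $x$, and allow constants to depend on it.

For large $t$, at least half of this sphere consists of points $\eta$ with $\int_0^te^{\rho(\eta_u)}du\le2I_1t$. For each of them there are $u\in[t/2,t]$ and $g\in\Gamma$ with $\dist(go,\eta_u)\le\log(4I_1)$. By Lemma \ref{lem:word}(2), $|g|\ll t$. Also $\dist(go,\Pi_x)\ll1$, so $g\inv x$ lies in a fixed compact set $B$.

The points $\eta$ that give the same $g$ form a set of diameter $O(e^{-t/2})$. So there are $\gg e^{(d-2)t/2}$ such elements $g$, and $\mu_n(B)$ grows exponentially. By Step 2, the orbit of $x$ does not equidistribute.
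\end{proof}

\end{document}
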